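\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title[Finite-rank kernels and many-body eigenfunctions]{Quotients of finite-rank kernels and many-body eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function of the distance $|x-y|$ in dimension at least two, continuously differentiable on some interval, is a quotient of two kernels of finite rank only if it is a rational function of $|x-y|^2$. We use this to show that an eigenfunction of a Schr\"odinger operator for three or more particles with a radial pair interaction is never a finite sum of products of one-particle functions, unless the interaction is an even polynomial. Hence Friesecke's theorem, that the one-particle density matrix of a Coulomb eigenstate has infinite rank, holds for every non-constant radial interaction of subquadratic growth. The conditions on the dimension, the number of particles and the growth are all sharp.
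\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note has two parts, of which the first is about a functional equation. A general reference for the regularity theory of such equations is J\'arai's book \cite{Ja05}.

Throughout, $\Omega$ is a non-empty connected open subset of $\RR^d$, where $d\ge2$, and $D\in(0,\infty]$ is its diameter. A function on $\Omega^N$ has \emph{finite rank} if it agrees almost everywhere with a finite sum of products $f_1(x_1)\cdots f_N(x_N)$ of measurable functions. We call a function $K$ on $\Omega^2$ a \emph{quotient of finite-rank kernels} if
\begin{equation}\label{E:quotient}
K(x,y)\psi(x,y)=\phi(x,y)\quad\text{a.e.\ on }\Omega^2,
\end{equation}
where $\phi$ and $\psi$ have finite rank and $\psi\ne0$ a.e.

Polynomials have finite rank, so every rational function of $|x-y|^2$ is such a quotient. Our first theorem says that, given a little smoothness somewhere, no other function of the distance is.

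\begin{theorem}\label{T:quotient}
Let $v:(0,D^2)\to\CC$ be a measurable function that is $C^1$ on some open interval. Then $v(|x-y|^2)$ is a quotient of finite-rank kernels on $\Omega^2$ if and only if $v$ agrees almost everywhere with a rational function.
\end{theorem}

When $\psi=1$ and $K$ depends only on $x-y$, equation \eqref{E:quotient} is that of Levi-Civita \cite{LC13}, whose solutions are the exponential polynomials. A denominator lets in many more solutions, such as $\tan(x-y)$ on the line, so the theorem is false for $d=1$. The proof, given in \S\ref{S:quotient}, begins with the classical device of turning an addition formula into a differential equation. Rationality is then obtained by confining one of the variables to a circle.

The second part concerns quantum systems of $N\ge2$ particles. Let
\[
h:=-\Delta+\beta\cdot\nabla+V,
\]
where $\beta:\Omega\to\CC^d$ and $V:\Omega\to\CC$ are measurable and locally bounded. The first-order term allows for a magnetic field, and point nuclei are accommodated by deleting them from $\Omega$. Let $w:(0,D)\to\CC$ be measurable and locally bounded, with no restriction on its behavior at $0$. For $E\in\CC$, we consider the equation
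\begin{equation}\label{E:schrodinger}
\sum_{i=1}^N h_i\Psi+\sum_{i<j}w(|x_i-x_j|)\Psi=E\Psi,
\end{equation}
in which $h_i$ is $h$ acting on the variable $x_i$. A \emph{solution} means a weak solution in $H^1_{\rm loc}(\Omega_N)$, where $\Omega_N$ is the set of $N$-tuples of distinct points of $\Omega$. No symmetry or boundary condition is imposed.

\begin{theorem}\label{T:rank}
Suppose that \eqref{E:schrodinger} has a non-zero solution of finite rank. Then there is a rational function $v$ such that $w(r)=v(r^2)$ for almost all $r\in(0,D)$. If $N\ge3$, then $v$ is a polynomial.
\end{theorem}

In particular, suppose that $\Omega$ is unbounded, that $w$ is not a.e.\ constant, and that $w(r)=o(r^2)$ as $r\to\infty$. Then every eigenstate of three or more bosons or fermions has a one-particle density matrix of infinite rank, whatever the external fields.

For the Coulomb interaction in $\RR^3$, this conclusion is a theorem of Friesecke \cite{Fr03a}; see also Lewin \cite{Le04}. Their arguments use special properties of the Coulomb kernel. To our knowledge the question has remained open for general $w$, where the eigenfunction need not have any singularity to exploit. We use the singularities of $w$ in the complex domain instead. Theorem~\ref{T:rank} is proved in \S\ref{S:rank}, which ends with examples showing that none of the conditions $N\ge3$, $d\ge2$ and $w(r)=o(r^2)$ can be dropped.

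\section{Quotients of finite-rank kernels}\label{S:quotient}

Two lemmas prepare for the proof of Theorem~\ref{T:quotient}. The first is Cramer's rule with parameters. Here and below, $\xi\cdot\eta:=\sum_j\xi_j\eta_j$, without complex conjugation.

\begin{lemma}\label{L:cramer}
Let $(\ell_\lambda)$ be a family of continuous maps from a non-empty topological space $T$ into $\CC^M$. Let $T_0$ be the set of $t\in T$ at which the span of the vectors $\ell_\lambda(t)$ has the largest dimension. Then $T_0$ is non-empty and open.

If $t_0\in T_0$ and $\ell_\lambda(t_0)\cdot\xi_0=0$ for all $\lambda$, then there is a function $\xi(t)$, defined near $t_0$, such that $\xi(t_0)=\xi_0$ and $\ell_\lambda(t)\cdot\xi(t)=0$ for all $\lambda$. It can be taken to be a rational function of finitely many of the $\ell_\lambda(t)$, with a denominator that is non-zero at $t_0$.
\end{lemma}

\begin{proof}
Let $m$ be the largest dimension. Given $t_0\in T_0$, choose $\lambda_1,\dots,\lambda_m$ so that the matrix with rows $\ell_{\lambda_j}(t_0)$ has a non-zero $m\times m$ minor. This minor stays non-zero for $t$ near $t_0$. For such $t$ we therefore have $t\in T_0$, and every $\ell_\lambda(t)$ is a linear combination of the $\ell_{\lambda_j}(t)$. Keep fixed the $M-m$ coordinates of $\xi_0$ not involved in the minor, and solve the equations $\ell_{\lambda_j}(t)\cdot\xi=0$ for the other $m$.
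\end{proof}

The second lemma will allow us to pass from local to global information.

\begin{lemma}\label{L:spread}
Let $g$ be a measurable function on $\Omega-\Omega$. Suppose that $g(x-y)\psi(x,y)$ has finite rank on $\Omega^2$, where $\psi\ne0$ a.e. If $g=0$ a.e.\ on a non-empty open subset of $\Omega-\Omega$, then $g=0$ a.e.\ on $\Omega-\Omega$.
\end{lemma}

\begin{proof}
Write $g(x-y)\psi(x,y)=p(x)\cdot q(y)$, where $p,q:\Omega\to\CC^M$. For an open ball $B\subset\Omega$, let $L_p(B)$ be the smallest subspace of $\CC^M$ containing $p(x)$ for almost all $x\in B$, and define $L_q(B)$ likewise. Then $g=0$ a.e.\ on $B-B'$ if and only if $L_p(B)\cdot L_q(B')=\{0\}$.

Call $B$ \emph{stable} for $p$ if $L_p(B_1)=L_p(B)$ for all balls $B_1\subset B$. Minimizing the dimension shows that every ball contains a stable one. Also, a ball contained in a stable ball is stable.

Let $G$ be the largest open subset of $\Omega-\Omega$ on which $g=0$ a.e., and let $t\in\Omega-\Omega$ belong to its closure. Choose a ball $B'\subset\Omega$ with $B:=B'+t\subset\Omega$. After shrinking $B'$ twice, we can assume that $B'$ is stable for $q$ and that $B$ is stable for $p$. The neighborhood $B-B'$ of $t$ meets $G$, so there are balls $B_1\subset B$ and $B_1'\subset B'$ with $B_1-B_1'\subset G$. Hence
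\[
L_p(B)\cdot L_q(B')=L_p(B_1)\cdot L_q(B_1')=\{0\},
\]
and so $t\in G$. Thus $G$ is non-empty, open and closed in the connected set $\Omega-\Omega$, and must be all of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quotient}]
Sufficiency was noted in \S\ref{S:intro}. For necessity, put $u(t):=v(|t|^2)$, and suppose that \eqref{E:quotient} holds with $K(x,y)=u(x-y)$. Write $\psi=a(x)\cdot b(y)$ and $\phi=p(x)\cdot q(y)$, where $a,b,p,q$ are measurable and vector-valued. Then, almost everywhere,
\begin{equation}\label{E:factors}
u(x-y)\,a(x)\cdot b(y)=p(x)\cdot q(y).
\end{equation}
Choose disjoint open balls $B,B'\subset\Omega$ such that $u$ is $C^1$ on $B-B'$. We shall repeatedly shrink these balls and replace the factors in \eqref{E:factors} by better ones.

We begin by making the factors $C^1$. Let $A\subset B$ and $A'\subset B'$ be the sets of points of approximate continuity of $(a,p)$ and $(b,q)$ respectively. They have full measure, and \eqref{E:factors} holds at every point of $A\times A'$. Regard \eqref{E:factors} as a linear system for the unknown $(b,q)$, with one equation for each $x\in A$. Its coefficients are $C^1$ functions of the parameter $y\in B'$. In the open set provided by Lemma~\ref{L:cramer}, choose $y_*\in A'$ such that $a(x)\cdot b(y_*)\ne0$ for almost all $x$. The lemma lets us replace $(b,q)$ by a $C^1$ function with the same value at $y_*$. After $B'$ is shrunk about $y_*$, equation \eqref{E:factors} holds on $A\times B'$.

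Now do the same for the unknown $(a,p)$, with one equation for each $y\in B'$, at a point $x_*\in A$ where $a(x_*)\cdot b(y_*)\ne0$. Shrinking both balls, we reach the following situation: all four factors are $C^1$ and bounded, \eqref{E:factors} holds throughout $B\times B'$, and $|a(x)\cdot b(y)|$ is bounded away from zero there.

Next we obtain analyticity. Apply Lemma~\ref{L:cramer} once more to the system for $(a,p)$. It yields $x_0\in B$ and $y_1,\dots,y_m\in B'$ such that, near $x_0$, the pair $(a,p)$ can be replaced by a rational function of
\[
U(x):=\bigl(u(x-y_1),\dots,u(x-y_m)\bigr),
\]
regular at $U(x_0)$, without changing its value at $x_0$. Since $b$ is bounded, we can shrink $B$ about $x_0$, leaving $B'$ alone, so that $a(x)\cdot b(y)$ still has no zeros. Thus
\begin{equation}\label{E:addition}
u(x-y)=\frac{p(x)\cdot q(y)}{a(x)\cdot b(y)}
\quad(x\in B,~y\in B').
\end{equation}
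Differentiating with respect to $y$ at $y_1,\dots,y_m$, we get
\[
\partial_kU(x)=F_k(U(x))\quad(1\le k\le d),
\]
where each $F_k$ is rational and regular at $U(x_0)$. Near $x_0$, therefore, $U(x)$ is obtained from $U(x_0)$ by following the flows of the analytic vector fields $F_1,\dots,F_d$ in turn, for times equal to the coordinates of $x-x_0$. Hence $U$ is real-analytic near $x_0$. Shrinking $B$ again, we may assume that $a$ and $p$ are real-analytic on $B$. By \eqref{E:addition}, $u$ is then real-analytic on $B-B'$.

We now show that $v$ is rational on an interval. Translate so that $x_0=0$. As $d\ge2$, the ball $B'$ contains an open arc $\Gamma$ of a circle with center $0$, of radius $r$ say. For $y\in\Gamma$, a pair of vectors $(b,q)$ satisfies \eqref{E:factors} for all $x\in B$ if and only if the two sides have the same Taylor coefficients at $x=0$. This is a linear system for $(b,q)$, which depends on $y$ only through the numbers $(\partial^\alpha u)(-y)$. By the chain rule, each of these is a polynomial in $y$ and the derivatives $v^{(k)}(|y|^2)$, and the latter are constant on $\Gamma$. So, on $\Gamma$, the coefficients of the system are polynomials in $y$.

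By Lemma~\ref{L:cramer}, near some $y_0\in\Gamma$ we can replace $(b,q)$ along $\Gamma$ by a rational function of $y$ with the same value at $y_0$. Parametrize $\Gamma$ by the angle $\theta$ measured from $y_0$, and take $x=\epsilon y_0\in B$, where $\epsilon>0$. Then \eqref{E:addition} gives, for all small real $\theta$,
\[
v\bigl(r^2(1+\epsilon^2-2\epsilon\cos\theta)\bigr)=S(e^{i\theta}),
\]
where $S$ is a rational function. The left-hand side is even in $\theta$, so $S(\zeta)=S(1/\zeta)$, and hence $S$ is a rational function of $\zeta+1/\zeta$. It follows that $v=P/Q$ on some open subinterval of $(0,D^2)$, where $P,Q$ are polynomials and $Q\ne0$.

Finally, return to the original kernels $\phi,\psi$, and put $g(t):=(Qv-P)(|t|^2)$. The function
\[
g(x-y)\psi(x,y)=Q(|x-y|^2)\phi(x,y)-P(|x-y|^2)\psi(x,y)
\]
has finite rank, so $g=0$ a.e.\ on $\Omega-\Omega$ by Lemma~\ref{L:spread}. Since $|t|^2$ takes every value in $(0,D^2)$ on this open set, $v=P/Q$ a.e.\ on $(0,D^2)$.
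\end{proof}

\section{Many-body eigenfunctions and density matrices}\label{S:rank}

The \emph{one-particle density matrix} of a normalized state $\Psi$ of $N$ bosons or fermions is the operator $\gamma$ with kernel
\[
\gamma(x,y):=N\int\Psi(x,Y)\overline{\Psi(y,Y)}\,dY,
\]
where the variables may include spin. Its eigenvalues are the occupation numbers of L\"owdin \cite{Lo55}. If $\gamma$ has finite rank, then $\Psi$ lies in the $N$-th tensor power of the range of $\gamma$, so each spin component of $\Psi$ has finite rank in the sense of \S\ref{S:intro}. For fermions, $\Psi$ is then a finite sum of Slater determinants. Such states are the trial functions of the Hartree--Fock and multiconfiguration methods, and our question is this: \emph{for which interactions can one of them be an exact eigenstate?}

The Coulomb case is well understood. Le Bris \cite{LB94} showed that the multiconfiguration energy decreases strictly when two orbitals are added, and Friesecke \cite{Fr03a} and Lewin \cite{Le04} showed that $\gamma$ has infinite rank. Sobolev \cite{So22} went on to obtain an asymptotic formula for the occupation numbers, whose coefficient is determined by the behavior of $\Psi$ where two particles collide. Giesbertz and van Leeuwen \cite{GL13} studied the vanishing of occupation numbers for two-particle models and its relation to the Coulomb cusp.

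For a general interaction, Theorem~\ref{T:quotient} will reduce the question to the case of rational $w$, where it becomes a matter of poles. It is familiar from the work of Calogero and Marchioro \cite{CM73} that the Laplacian of a product of pair functions contains three-body terms. The next lemma shows that no other factor can cancel them.

For $x_1,\dots,x_N\in\CC^d$, we write $s_{ij}:=(x_i-x_j)\cdot(x_i-x_j)$. In the lemma, $\Delta$ is the sum of the second complex derivatives in all $dN$ coordinates.

\begin{lemma}\label{L:poles}
Let $N\ge3$, let $\omega$ be a non-zero polynomial on $\CC^d$, and let
\[
G:=\{(x_1,\dots,x_N)\in\CC^{dN}:\omega(x_1)\cdots\omega(x_N)\ne0\}.
\]
Let $\cL$ be a differential operator of order at most one with holomorphic matrix coefficients on $G$, and let $v$ be a rational function. If
\begin{equation}\label{E:system}
\Delta R=\cL R+\sum_{i<j}v(s_{ij})R
\end{equation}
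for some holomorphic vector-valued function $R\not\equiv0$ on $G$, then $v$ is a polynomial.
\end{lemma}

\begin{proof}
Suppose that $v$ has a pole at $c\in\CC$, of order $\mu\ge1$. Put
\[
\sigma:=s_{12}-c,\qquad \tau:=s_{13}-c,\qquad t:=(x_1-x_2)\cdot(x_1-x_3).
\]
We first choose a suitable point at which $\sigma=\tau=0$. For $\zeta\in\CC\setminus\{0\}$, take
\begin{align*}
x_1-x_2&=\tfrac12\bigl(\zeta+c/\zeta,\,-i(\zeta-c/\zeta),\,0,\dots,0\bigr),\\
x_1-x_3&=\tfrac12\bigl(c+1,\,-i(c-1),\,0,\dots,0\bigr).
\end{align*}
Both vectors are non-zero, even if $c=0$, and
\[
\sigma=\tau=0,\qquad t=\tfrac12(\zeta+c^2/\zeta),\qquad s_{23}=2c-2t.
\]
Choose $\zeta$ so that $s_{23}$ is not a pole of $v$. Then choose $x_1$, and after it $x_4,\dots,x_N$, so that the resulting point lies in $G$ and no $s_{ij}$ other than $s_{12}$ and $s_{13}$ is a pole of $v$.

At this point $d\sigma$ and $d\tau$ are linearly independent, because only the first involves $dx_2$ and only the second involves $dx_3$. So we can complete $\sigma,\tau$ to holomorphic coordinates $(\sigma,\tau,z)$ on a small polydisk about the point. Varying $\zeta$ shows that $t_0(z):=t(0,0,z)$ is not constant.

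Near any point of the polydisk where $\sigma=0$ and $\tau\ne0$, all the terms of \eqref{E:system} apart from $v(s_{12})R$ are holomorphic. Hence so is $v(s_{12})R$, and $R$ vanishes on $\{\sigma=0\}$. In the same way $R$ vanishes on $\{\tau=0\}$. As $G$ is connected, $R$ is not identically zero on the polydisk. We can therefore expand
\[
R=\sum_{k\ge m}R_k(\sigma,\tau;z),\qquad R_m\not\equiv0,
\]
where $R_k$ is a homogeneous polynomial of degree $k$ in $(\sigma,\tau)$, divisible by $\sigma\tau$, with coefficients holomorphic in $z$.

We have $\nabla\sigma\cdot\nabla\sigma=8(c+\sigma)$, $\nabla\tau\cdot\nabla\tau=8(c+\tau)$ and $\nabla\sigma\cdot\nabla\tau=4t$. So, in the new coordinates,
\[
\Delta-\cL=8(c+\sigma)\partial_\sigma^2+8t\,\partial_\sigma\partial_\tau+8(c+\tau)\partial_\tau^2+\cdots,
\]
where each omitted term has holomorphic coefficients and contains at most one derivative in $(\sigma,\tau)$. Thus $(\Delta-\cL)R$ has no terms of degree below $m-2$. On the other hand, the lowest homogeneous part of $\sum v(s_{ij})R$ is a non-zero multiple of $(\sigma^{-\mu}+\tau^{-\mu})R_m$, which has degree $m-\mu$. Hence $\mu\le2$. Comparing the terms of degree $m-2$, we obtain
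\begin{equation}\label{E:leading}
\Bigl(8c(\partial_\sigma^2+\partial_\tau^2)-g(\sigma^{-2}+\tau^{-2})\Bigr)R_m
+8t_0(z)\,\partial_\sigma\partial_\tau R_m=0,
\end{equation}
where $g$ is the coefficient, possibly zero, of $\sigma^{-2}$ in $v(c+\sigma)$.

Let $X$ be the span of the monomials $\sigma^j\tau^{m-j}$ with $1\le j\le m-1$. By \eqref{E:leading}, each component of $R_m(\cdot,\cdot\,;z)$ lies in the kernel of $L_0+t_0(z)L_1$, where $L_0$ and $L_1:=8\partial_\sigma\partial_\tau$ are fixed linear maps from $X$ into a finite-dimensional space of Laurent polynomials. Now $L_1$ is injective on $X$. So some minor of $L_0+\lambda L_1$ of order $\dim X$ is a non-zero polynomial in $\lambda$, and $L_0+\lambda L_1$ is injective for all but finitely many $\lambda$. Since $t_0$ is holomorphic and non-constant, $R_m(\cdot,\cdot\,;z)=0$ for a dense set of $z$. This contradicts $R_m\not\equiv0$.
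\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Let $\Psi$ be a non-zero solution of finite rank. By elliptic regularity, $\Psi\in W^{2,p}_{\rm loc}(\Omega_N)$ for all $p<\infty$, so $\Psi$ is $C^1$. Locally it satisfies $|\Delta\Psi|\le C(|\Psi|+|\nabla\Psi|)$. An $H^2_{\rm loc}$ function with this property on a connected open set is identically zero if it vanishes on a set of positive measure (see \cite{Ar57,Re01}). As $d\ge2$, the set $\Omega_N$ is connected, and so $\Psi\ne0$ a.e.

We first check that the factors of $\Psi$ inherit its regularity. Let $\cM$ be the space of measurable functions on $\Omega$ modulo null functions. By Fubini's theorem, the algebraic tensor power $\cM^{\otimes N}$ embeds in the corresponding space on $\Omega^N$. Let $\cF_1,\dots,\cF_N$ be the smallest subspaces of $\cM$ such that $\Psi\in\cF_1\otimes\dots\otimes\cF_N$. If $(f_k)$ is a basis of $\cF_1$, then
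\[
\Psi(x,Y)=\sum_kf_k(x)\Phi_k(Y),
\]
where the $\Phi_k$ are linearly independent. Given $x_0\in\Omega$, they remain so on a sufficiently large compact subset of $\{Y:(x_0,Y)\in\Omega_N\}$ on which they are bounded. Choose bounded functions $\eta_k$, supported in this compact set, with $\int\Phi_j\eta_k=\delta_{jk}$. Then $f_k(x)=\int\Psi(x,Y)\eta_k(Y)\,dY$ for almost all $x$ near $x_0$. The other variables are treated in the same way. Thus the finite-dimensional space $\cF:=\cF_1+\dots+\cF_N$ is contained in $C^1(\Omega)\cap H^2_{\rm loc}(\Omega)$.

Put $v(s):=w(\sqrt s)$. We can fix distinct points $x_3,\dots,x_N$ so that
\[
\psi(x,y):=\Psi(x,y,x_3,\dots,x_N)
\]
is non-zero, and \eqref{E:schrodinger} holds, for almost all $(x,y)$. Move all terms except the interaction of $x$ and $y$ to the right-hand side. This gives
\begin{equation}\label{E:twobody}
v(|x-y|^2)\psi(x,y)=\phi(x,y),
\end{equation}
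where $\psi\in\cF\otimes\cF$, and $\phi$ is a finite sum of terms $f(x)g(y)$ and $g(x)f(y)$. Here $f\in\cF$, and $g$ is locally bounded on $\Omega':=\Omega\setminus\{x_3,\dots,x_N\}$.

To apply Theorem~\ref{T:quotient}, we need $v$ to be $C^1$ somewhere. This follows from the usual averaging argument for functional equations (cf.\ \cite{Ja05}). Take distinct $x_0,y_0\in\Omega'$ with $\psi(x_0,y_0)\ne0$, and a smooth function $\eta\ge0$ of integral one supported close to $y_0$. For almost all $t$ near $x_0-y_0$,
\[
v(|t|^2)\int\psi(y+t,y)\eta(y)\,dy=\int\phi(y+t,y)\eta(y)\,dy.
\]
The integral on the left is a $C^1$ function of $t$ without zeros. The one on the right is a sum of terms of the forms
\[
\int f(y+t)\,g(y)\eta(y)\,dy
\quad\text{and}\quad
\int g(x)\,(f\eta)(x-t)\,dx,
\]
which are also $C^1$ in $t$. So, after modification on a null set, $v$ is $C^1$ on an interval. By Theorem~\ref{T:quotient}, we may take $v$ to be rational. This proves the first assertion.

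Now let $N\ge3$. We regard $\cM$ as a vector space over the field $\CC(x)$ of rational functions of $x\in\RR^d$. Choose $e_1,\dots,e_n\in\cF$ forming a basis of the $\CC(x)$-span of $\cF$. Extend this to a $\CC(x)$-independent family $e_1,\dots,e_{n'}$ whose span contains $he_k$ and the components of $\beta e_k-2\nabla e_k$ for all $k\le n$.

The products
\[
e_\kappa:=e_{\kappa_1}(x_1)\cdots e_{\kappa_N}(x_N)
\quad\bigl(\kappa\in\{1,\dots,n'\}^N\bigr)
\]
are linearly independent over $\CC(x_1,\dots,x_N)$. Indeed, the functions $x^\alpha e_k$ are linearly independent over $\CC$, hence so are their tensor products, and this suffices once denominators are cleared.

We can write $\Psi=\sum_\kappa R_\kappa e_\kappa$, where $\kappa$ runs over $\{1,\dots,n\}^N$, and each $R_\kappa$ is a sum of products of rational functions of the individual $x_i$. For a rational function $\rho$ and $k\le n$, Leibniz's rule gives, almost everywhere,
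\[
h(\rho e_k)=-(\Delta\rho)e_k+\nabla\rho\cdot(\beta e_k-2\nabla e_k)+\rho\,he_k.
\]
Use this in each variable in \eqref{E:schrodinger}, expand in the products $e_\kappa$, and compare the coefficients with $\kappa\in\{1,\dots,n\}^N$. We find that the non-zero vector $R:=(R_\kappa)$ satisfies an equation of the form \eqref{E:system}, in which the coefficients of $\cL$ are sums of rational functions of the individual $x_i$. It is an identity between rational functions, so it persists for complex values of the variables. Let $\omega$ be a common denominator of all the one-particle rational functions occurring in $R$ and $\cL$. Then Lemma~\ref{L:poles} applies, and $v$ is a polynomial.
\end{proof}

\begin{remarks}
(i) Three examples on $\Omega=\RR^d$, all with $\beta=0$, show that the hypotheses are needed. For $N=2$, the function
\[
\Psi(x,y):=(1+|x-y|^2)e^{-(|x|^2+|y|^2)/2}
\]
solves \eqref{E:schrodinger} with $V(x)=|x|^2$, $w(r)=4(d+1)/(1+r^2)$ and $E=2d+4$. So a smooth, decaying, repulsive interaction can have a two-particle ground state of finite rank.

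For $d=1$ and any $N$, the Calogero--Sutherland state \cite{Su71}
\[
\prod_{i<j}(x_i-x_j)^3\,e^{-\sum_ix_i^2/2}
\]
is a solution of finite rank with $V(x)=x^2$ and $w(r)=12/r^2$.

Lastly, the function $\Phi(t_1,\dots,t_N):=\prod_{i<j}(t_i-t_j)\,e^{-\sum_i t_i^4/4}$, of a type familiar from quasi-exactly solvable models \cite{Us94}, satisfies
\[
-\Delta\Phi+\sum_i(t_i^6-3Nt_i^2)\Phi+\sum_{i<j}(t_i-t_j)^2\Phi=0.
\]
The product of $d$ copies of $\Phi$, one for each coordinate, is therefore a square-integrable solution of finite rank with $w(r)=r^2$, for all $d$ and $N$.

(ii) Theorem~\ref{T:rank} also extends the strict inequality between multiconfiguration energies, known for Coulomb systems from \cite{LB94,Fr03b}. Consider $N\ge3$ fermions in $\RR^d$, with $\beta=0$. Suppose that $V$ and $w(|\cdot|)$ are real and infinitesimally form-bounded with respect to $-\Delta$, that $V$ is locally bounded off a finite set, and that $w$ is not a.e.\ an even polynomial. Let $H$ be the Hamiltonian, and let $E_K$ be the infimum of its quadratic form over normalized states for which $\gamma$ has rank at most $K$. If $E_K$ is attained, then
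\[
E_{K+2}<E_K.
\]

Indeed, suppose that equality holds. Let $\Psi$ attain $E_K$, and let $\cF\subset H^1$ be the range of its density matrix. For any orbitals $f,g\in H^1$, the state $\Psi$ minimizes the Rayleigh quotient on $\bigwedge^N(\cF+\CC f+\CC g)$. So $\langle\Phi,(H-E_K)\Psi\rangle=0$ for every Slater determinant $\Phi$ with at most two orbitals outside $\cF$. The same is true if three of the orbitals are orthogonal to $\cF$, because each term of $H$ involves at most two particles. These two kinds of determinants span a dense subspace of the form domain. Hence $\Psi$ is an eigenfunction, contrary to Theorem~\ref{T:rank}.

(iii) Some questions remain. We do not know whether an even polynomial of degree four or more can occur in Theorem~\ref{T:rank} when $N\ge3$, nor exactly which rational functions occur when $N=2$. For interactions $u(x_i-x_j)$ that are not radial, the derivation of \eqref{E:twobody} is unchanged. Lemma~\ref{L:spread} then excludes solutions of finite rank on $\RR^d$ for every non-zero bounded $u$ of compact support, but we have no general classification.
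\end{remarks}

\begin{thebibliography}{99}

\bibitem{Ar57}
N.~Aronszajn.
\newblock A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order.
\newblock {\em J. Math. Pures Appl. (9)}, 36:235--249, 1957.

\bibitem{CM73}
F.~Calogero and C.~Marchioro.
\newblock Exact bound states of some $N$-body systems with two- and three-body forces.
\newblock {\em J. Math. Phys.}, 14:182--184, 1973.

\bibitem{Fr03a}
G.~Friesecke.
\newblock On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules.
\newblock {\em Proc. R. Soc. Lond. A}, 459:47--52, 2003.

\bibitem{Fr03b}
G.~Friesecke.
\newblock The multiconfiguration equations for atoms and molecules: charge quantization and existence of solutions.
\newblock {\em Arch. Ration. Mech. Anal.}, 169:35--71, 2003.

\bibitem{GL13}
K.~J.~H. Giesbertz and R.~van Leeuwen.
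\newblock Natural occupation numbers: when do they vanish?
\newblock {\em J. Chem. Phys.}, 139:104109, 2013.

\bibitem{Ja05}
A.~J\'arai.
\newblock {\em Regularity properties of functional equations in several variables}.
\newblock Springer, New York, 2005.

\bibitem{LB94}
C.~Le~Bris.
\newblock A general approach for multiconfiguration methods in quantum molecular chemistry.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11:441--484, 1994.

\bibitem{LC13}
T.~Levi-Civita.
\newblock Sulle funzioni che ammettono una formula d'addizione del tipo $f(x+y)=\sum_{i=1}^nX_i(x)Y_i(y)$.
\newblock {\em Atti Accad. Naz. Lincei Rend. (5)}, 22:181--183, 1913.

\bibitem{Le04}
M.~Lewin.
\newblock Solutions of the multiconfiguration equations in quantum chemistry.
\newblock {\em Arch. Ration. Mech. Anal.}, 171:83--114, 2004.

\bibitem{Lo55}
P.-O. L\"owdin.
\newblock Quantum theory of many-particle systems. {I}.
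\newblock {\em Phys. Rev.}, 97:1474--1489, 1955.

\bibitem{Re01}
R.~Regbaoui.
\newblock Unique continuation from sets of positive measure.
\newblock In {\em Carleman estimates and applications to uniqueness and control theory}, pages 179--190. Birkh\"auser, Boston, 2001.

\bibitem{So22}
A.~V. Sobolev.
\newblock Eigenvalue asymptotics for the one-particle density matrix.
\newblock {\em Duke Math. J.}, 171:3481--3513, 2022.

\bibitem{Su71}
B.~Sutherland.
\newblock Quantum many-body problem in one dimension: ground state.
\newblock {\em J. Math. Phys.}, 12:246--250, 1971.

\bibitem{Us94}
A.~G. Ushveridze.
\newblock {\em Quasi-exactly solvable models in quantum mechanics}.
\newblock Institute of Physics Publishing, Bristol, 1994.

\end{thebibliography}

\end{document}
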